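\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Vc}{\mathscr{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Prob}{\mathop{\mathrm{Prob}}\nolimits}

\title{Harmonic currents of foliations on projective spaces are singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a holomorphic foliation by curves of degree at least 2 on $\P^n$, with linearizable weakly hyperbolic singularities. We prove that its directed harmonic currents are singular with respect to the Lebesgue measure. For almost every foliation, we bound their Hausdorff dimension by a number smaller than $2n$. This extends to all dimensions an inequality of Brunella and of Deroin, Dupont and Kleptsyn.
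\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F75, 37C45, 32U40.

\section{Introduction}

Let $\Fc$ be a holomorphic foliation by curves of degree $d\geq2$ on $\P^n$, $n\geq 2$, with finite singular set $E$. A point of $E$ is {\it linearizable} if $\Fc$ is defined near this point, in suitable coordinates, by a vector field
$$\sum_{j=1}^n\lambda_jz_j{\partial\over\partial z_j}\qquad\mbox{with } \lambda_j\not=0.$$
It is then {\it weakly hyperbolic} if some ratio $\lambda_i/\lambda_j$ is not real, and {\it hyperbolic} if no ratio with $i\not=j$ is real. Almost every foliation of degree $d$ has only linearizable hyperbolic singularities, by \cite{NetoSoares} and Siegel's linearization theorem.

A {\it harmonic current} is a non-zero positive $dd^c$-closed current $T$ of bidimension $(1,1)$, without mass on $E$, which has the form $\int h_a[V_a]\,d\nu(a)$ in each regular flow box. Here the $V_a$ are the plaques, $h_a$ is a positive harmonic function on $V_a$ and $\nu$ is a positive measure. Such currents always exist \cite{BS}, and they describe how the leaves are distributed in $\P^n$.

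We ask how large a set is needed to carry them. In the plane, Brunella \cite{Brunella} obtained the bound $(d-1)/(d+2)$ for the transverse dimension under a conformality assumption on the current. Deroin, Dupont and Kleptsyn \cite{DDK} recently proved this bound for foliations with hyperbolic singularities and no directed closed current, and concluded that the harmonic current is singular. Their proof uses the conformality of the holonomy and Nguy\^en's integrability theorem on surfaces \cite{Ng1}. For $n\geq3$ the holonomy is not conformal and may expand some directions. To our knowledge, even the existence of an absolutely continuous harmonic current was not excluded in this case. Our first result excludes it.

\begin{theorem}\label{th_singular}
Assume that the singularities of $\Fc$ are linearizable and weakly hyperbolic. Then every harmonic current is singular with respect to the Lebesgue measure. More precisely, it is carried by a union of leaves which has zero Hausdorff measure for all the gauges
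$$g_A(r):=r^{2n-A/\log\log(1/r)},\qquad A>0.$$
\end{theorem}

The theorem applies to the generic members of the open sets of Loray and Rebelo \cite{LR}, for which all leaves are dense and harmonic currents have full support. Some hyperbolicity is needed: a generic pencil of plane cubics has linearizable singularities and directs absolutely continuous closed currents.

Put
$$\sigma:={d+n\over d-1}>1.$$
To a harmonic current $T$ we attach in Section \ref{section_brownian} a number $\chi(T)$, the mean rate of the strongest contraction of the holonomy along Brownian paths. When $T$ is extremal, $-\chi(T)$ is its smallest Lyapunov exponent.

\begin{theorem}\label{th_dimension}
For Lebesgue almost every foliation of degree $d\geq 2$ on $\P^n$, there is a finite constant $\chi_0$ such that $\sigma/(n-1)\leq\chi(T)\leq\chi_0$ for all harmonic currents $T$. Each of them is carried by a union of leaves of Hausdorff dimension at most
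$$2n-{2\sigma-1\over\chi_0}<2n.$$
If $T$ is extremal, $\chi_0$ can be replaced with $\chi(T)$ in this bound.
\end{theorem}

For $n=2$ we have $\chi(T)=\sigma$ by \cite{Ng2}, see also \cite{DK}. The bound is then $2+(d-1)/(d+2)$, which is the inequality of \cite{Brunella,DDK}. It is attained near the Jouanolou foliation of degree 2, see \cite{DDK}.

The method comes from the proof by Dinh, Nguy\^en and Sibony \cite{DNS2} that the hyperbolic entropy is finite. They measure time with the Poincar\'e metric of the leaves, follow a nearby leaf through the singular flow boxes by a chain of orthogonal projections, and count the cells needed to cover a transversal. We count only the cells reached by typical paths. About $e^t$ classes of paths of length $t$ join two transversals, and a typical one multiplies the transverse volume by $e^{-2\sigma t}$. So the typical end points fill a volume $e^{-(2\sigma-1)t}$. The chain of projections tells us at which scale this holds. Similar volume arguments for attractors of maps go back to \cite{DO,Ledrappier}.

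Section \ref{section_leaves} contains the deterministic estimates. In Section \ref{section_brownian}, we show that the transverse volume is contracted. This holds in probability and requires no integrability of the holonomy. The coverings are constructed in Section \ref{section_cover}, where Theorem \ref{th_singular} is proved. Theorem \ref{th_dimension} needs in addition a bound for the mass near the singular points, which we establish for almost every foliation in Section \ref{section_mass}. As in \cite{Ng1}, we test the current against algebraic curves or hypersurfaces of high degree.

We do not prove a lower bound for the dimension, and we do not know whether Theorem \ref{th_dimension} is sharp for $n\geq3$.

\bigskip
\noindent
{\bf Main notation.} We use the Fubini--Study metrics on $\P^n$ and on the bundles $\Oc(k)$. The curvature form of $\Oc(1)$ is $\omega$, and $\dist$ is scaled so that $\P^n$ has diameter 1. Put
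$$s:=\dist(\cdot,E)\qquad\mbox{and}\qquad \ell:=1+|\log s|.$$
The leaves carry the Poincar\'e metric of curvature $-1$, with area form $\omega_P$, gradient $\nabla$ and Laplacian $\Delta$. The length of a path $\gamma$ for this metric is $|\gamma|$. The function $\eta$ is the ratio of the Fubini--Study norm to the Poincar\'e norm on the leaves. All paths are contained in leaves. A set is {\it saturated} if it is a union of leaves. The constants $c,C$ are positive and may change from line to line.

\bigskip
\noindent
{\bf Holonomy.} For $x\notin E$, let $\tau_x$ be the projective hyperplane through $x$ orthogonal to the leaf. For a path $\gamma$ from $x$ to $y$, let $H(\gamma)$ be the differential at $x$ of the holonomy from $\tau_x$ to $\tau_y$, and put
$$G(\gamma):=\log 3+\log^+\|H(\gamma)^{-1}\|.$$
The foliation is defined by a section $\Theta$ of $T\P^n\otimes\Oc(d-1)$, and the determinant of its conormal bundle is $\Oc(-d-n)$. If $t_1,\ldots,t_{n-1}$ are transverse coordinates at $x$, the section $\Omega=dt_1\wedge\cdots\wedge dt_{n-1}$ of this bundle can be continued along $\gamma$. Using the metric of $\Oc(-d-n)$, we define
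$$J(\gamma):={\|\Omega(x)\|\over\|\Omega(y)\|},\qquad\mbox{so that}\qquad |\det H(\gamma)|=J(\gamma){\|\Theta(x)\|\over\|\Theta(y)\|}\cdot$$
These quantities depend only on the homotopy class of $\gamma$ in its leaf.

\section{Following a leaf for a long time}\label{section_leaves}

From now on, the singularities are linearizable. By Glutsyuk \cite{Glutsyuk} and Lins Neto \cite{Neto}, the leaves are hyperbolic and $\eta$ is bounded. So we can use the following result, see \cite[Theorem 3.2 and Proposition 3.3]{DNS2}.

\begin{proposition}\label{prop_eta}
The function $\eta$ is continuous on $\P^n\setminus E$ and satisfies $C^{-1}s\ell\leq\eta\leq Cs\ell$.
\end{proposition}

Since $|\nabla s|\leq C\eta$, there is a constant $c_1$ such that
\begin{equation}\label{eq_speed}
|\nabla\log\ell|\leq c_1.
\end{equation}

Cover $\P^n$ with finitely many balls on which $\Fc$ is generated by a holomorphic vector field $V$, defined on a slightly larger ball. We have $\|V\|\simeq s$ and $\|\Theta\|\simeq s$. Hence the Poincar\'e norm of $V$ is comparable to $1/\ell$. In other words, the length of a path $\gamma$, measured in the complex time of these vector fields, is comparable to its {\it cost} $\int_\gamma\ell$, the integral being taken for the Poincar\'e length.

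On the universal covering of a leaf, with a base point fixed, we regard $J$ as a function of the end point. Define $\phi:=\log(\eta/\|\Theta\|)$.

\begin{lemma}\label{lemma_u}
The function $u:=\log J+\sigma\phi$ satisfies $\Delta u=-\sigma$ and $|\nabla u|\leq C\ell$.
\end{lemma}
\proof
For a non-vanishing local holomorphic section $f$ of $\Oc(1)$ along a leaf, write $\Delta\log\|f\|=-\kappa$. The function $\kappa$ does not depend on $f$ and is bounded, since it is a constant multiple of $\eta^2$. As $\Omega$ is a section of $\Oc(-d-n)$, we get $\Delta\log J=-(d+n)\kappa$.

The vector field $\Theta\otimes f^{1-d}$ has Poincar\'e norm $e^{-\phi}\|f\|^{1-d}$. The logarithm of this norm has Laplacian 1 because the curvature is $-1$. Thus $\Delta\phi=(d-1)\kappa-1$, and $\Delta u=-\sigma$ follows.

By Proposition \ref{prop_eta}, $\phi-\log\ell$ is bounded. So by (\ref{eq_speed}), $\phi$ has bounded oscillation on Poincar\'e discs of radius 1. Its Laplacian is bounded, hence so is its gradient.

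Finally, let $dz$ be the volume form of a chart. We can write $\Omega=\psi\, i_Vdz$ with $V(\log\psi)=-\mathrm{div}\,V$. The form $i_Vdz$ is a frame of $\Oc(-d-n)$, also at the singular points. Therefore the derivative of $\log J$ along $V$ is a smooth function on the chart. This gives $|\nabla\log J|\leq C\ell$.
\endproof

The next lemma is one step in the chain of projections. It is a variant of the construction in \cite[Section 3]{DNS2}, in which we keep track of the derivative of the holonomy.

\begin{lemma}\label{lemma_step}
There is a constant $c_2\geq1$ with the following property. Let $\gamma$ be a piecewise smooth path from $x$ to $y$, and let $Y\geq1$ bound both its cost and $\max_\gamma\ell$. Then $G(\gamma)\leq c_2Y$. If $y'\in\tau_y$ and $\theta:=e^{c_2Y}\dist(y,y')\leq1$, there is a path $\gamma'$ from a point $x'\in\tau_x$ to $y'$ such that
\begin{enumerate}
\item[\rm(a)] $\dist(x,x')\leq e^{G(\gamma)}\dist(y,y')$;
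\item[\rm(b)] $|\log J(\gamma')-\log J(\gamma)|\leq\theta$;
\item[\rm(c)] $|\gamma'|\leq(1+o(1))|\gamma|_m+\theta$ for each $m$, where
$$|\gamma|_m:=|\gamma|+c_2\,|\gamma\cap\{\ell>m\}|.$$
\end{enumerate}
The term $o(1)$ depends only on $m,\theta$ and tends to $0$ with $\theta$.
\end{lemma}
\proof
Cut $\gamma$ into at most $CY$ arcs, each contained in one of the above balls and of bounded length in the time of $V$. Starting from a point $z$ near $y$, follow the same complex times backwards. By Gronwall's lemma, this is possible when $\dist(y,z)\leq e^{-CY}$. The new path depends holomorphically on $z$ and stays within $e^{CY}\dist(y,z)$ of $\gamma$. Recall that $s\geq e^{-Y}$ on $\gamma$.

On the ball of center $x$ and radius $cs(x)$, the field $V$ is close to the constant field $V(x)$. So a point at distance $\rho$ from $x$ reaches $\tau_x$ in a time $O(\rho/s(x))$. For $z=y'$, adding this short arc defines $\gamma'$ and $x'$.

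The map $y'\mapsto x'$ is the inverse of the holonomy. It is holomorphic and bounded on a ball of radius $e^{-CY}$. By Cauchy's formula, its first and second derivatives are bounded by $e^{CY}$, for a larger $C$. This gives the bound for $G(\gamma)$. On a smaller ball, of radius $e^{-c_2Y}$, the differential has norm at most $3\max(1,\|H(\gamma)^{-1}\|)$, and (a) follows.

The derivative of $\log J$ along $V$ is a smooth function, so (b) holds for $c_2$ large.

For $c_2$ large, corresponding points of the two paths are at distance at most $\theta s/2$. The ratio of their Fubini--Study speeds is $1+O(\theta)$. By Proposition \ref{prop_eta}, the ratio of the values of $\eta$ is bounded, and it is $1+o(1)$ on the compact set $\{\ell\leq m\}$. The added arc has length at most $\theta$. This proves (c).
\endproof

Consider finitely many flow boxes $U_i\simeq\D\times\Sigma_i$, each relatively compact in a larger regular flow box. The $\Sigma_i$ are balls in $\C^{n-1}$, identified with transversals. Let $\Sigma$ be their disjoint union.

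\begin{lemma}\label{lemma_volume}
Let $W\subset\Sigma$ be the set of end points of the paths $\gamma$ from $\Sigma$ to $\Sigma$ with $|\gamma|\leq R$ and $J(\gamma)\leq e^{-a}$. Then the volume of $W$ is at most $Ce^{R-2a}$, where $C$ depends only on the flow boxes.
\end{lemma}
\proof
Fix $x\in\Sigma$. The homotopy classes of paths of length at most $R$ from $x$ to $\Sigma_i$ correspond to points of a disc of radius $R$ in the universal covering of the leaf. The lifted plaques of $U_i$ through these points are disjoint. Their areas are bounded from below and their diameters from above. So there are at most $Ce^R$ such classes.

The classes of paths from $\Sigma$ to $\Sigma$ are organized in countably many holonomy maps, whose real Jacobians are at most $CJ^2$. By the change of variables formula, the volume of $W$ is at most $C\int_\Sigma\sum_\gamma J(\gamma)^2\,dx$. Here the sum runs over the classes starting at $x$ which satisfy the two conditions. The lemma follows.
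\endproof

\section{Transverse volume along Brownian paths}\label{section_brownian}

Let $T$ be a harmonic current and $\mu:=T\wedge\omega_P$. If $Z$ is a saturated Borel set of positive mass, the restriction of $T$ to $Z$ is again a harmonic current. Indeed, it has the required form in flow boxes, and it is $dd^c$-closed across $E$ by \cite[Lemma 2.5]{DNS1}.

For $e\in E$, the mass of $T$ in the ball of center $e$ and radius $r$ is $O(r^2)$ by \cite{Skoda}. It is $o(r^2)$ when the Lelong number of $T$ at $e$ vanishes. By Proposition \ref{prop_eta}, we get $\mu\{k\leq\ell<k+1\}=O(k^{-2})$. So $\mu$ is finite, and we normalize it to be a probability measure. In this section and the next one, we assume that
\begin{equation}\label{eq_tail}
\mu\{\ell>a\}=o(1/a)\qquad\mbox{as } a\to\infty.
\end{equation}
This holds if the Lelong numbers of $T$ vanish on $E$. It also holds if $\ell$ is $\mu$-integrable.

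Let $B_t$ be the leafwise Brownian motion with generator $\Delta$ and initial distribution $\mu$. It is stationary, see \cite{Garnett,Ng4}. The reason is that the densities $h_a$ extend to positive harmonic functions on the universal coverings of the leaves, and the heat kernel of the disc preserves such functions. Write $H_t,J_t$ for the values of $H,J$ on the path $B_{[0,t]}$.

Fix a time step $t_0$ and put $x_k:=B_{kt_0}$. Let $\gamma_k$ be the geodesic arc homotopic to the Brownian path from $x_k$ to $x_{k+1}$. Let $D_k$ be the largest distance from its initial point reached by the lift of this Brownian path to the disc.

The pairs $(|\gamma_k|,D_k)$ are independent and identically distributed, and the $k$-th pair is independent of $x_k$. The variable $D_k$ has all exponential moments. Moreover $\E|\gamma_0|/t_0\to1$ as $t_0\to\infty$, since the Brownian motion on the disc has speed 1. Define
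$$Y_k:=\ell(x_k)\xi_k\qquad\mbox{with}\quad \xi_k:=(1+D_k)e^{c_1D_k}.$$
By (\ref{eq_speed}), $Y_k$ bounds the cost of $\gamma_k$. It also bounds $\ell$ on $\gamma_k$ and on the corresponding Brownian path.

\begin{lemma}\label{lemma_sums}
As $N\to\infty$, we have in probability
$$\max_{k<N}Y_k=o(N),\qquad\sum_{k<N}Y_k^2=o(N^2),\qquad\sum_{k<N}Y_k=o(N\log N).$$
\end{lemma}
\proof
We have $a\Prob(Y_0>a)=\E\big[a\,\mu\{\ell>a/\xi_0\}\big]$. The integrand is at most $C\xi_0$ and tends to 0 by (\ref{eq_tail}). Hence $\Prob(Y_0>a)=o(1/a)$. The $Y_k$ have the same law, so the first assertion follows.

In particular, $Y_k=\min(Y_k,N)$ for all $k<N$ with probability tending to 1. The tail estimate gives $\E\min(Y_0,N)^2=o(N)$ and $\E\min(Y_0,N)=o(\log N)$. We conclude with Markov's inequality.
\endproof

\begin{proposition}\label{prop_J}
As $t=Nt_0\to\infty$, the quotient $t^{-1}\log J_t$ tends to $-\sigma$ in probability.
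\end{proposition}
\proof
By Lemma \ref{lemma_u} and It\^o's formula on the disc,
$$\log J_t=-\sigma t+M_t-\sigma\big(\phi(B_t)-\phi(B_0)\big),$$
where $M$ is a continuous local martingale with $M_0=0$ and
$$\langle M\rangle_t=2\int_0^t|\nabla u|^2\leq Ct_0\sum_{k<N}Y_k^2.$$
Stopping $M$ when its bracket reaches $\delta^3t^2$, we obtain for every $\delta>0$
$$\Prob(|M_t|>\delta t)\leq\delta+\Prob\big(\langle M\rangle_t\geq\delta^3t^2\big).$$
The last probability tends to 0 by Lemma \ref{lemma_sums}. Since $\phi(B_t)$ has the same law for all $t$, the term containing $\phi$ is also $o(t)$ in probability.
\endproof

Assume for a moment that $\ell$ is $\mu$-integrable. By Lemma \ref{lemma_step}, the subadditive function $t\mapsto\E\log^+\|H_t^{-1}\|$ is at most $C\int\ell\,d\mu$ on $[0,1]$. So we can define
$$\chi(T):=\lim_{t\to\infty}{1\over t}\,\E\log^+\|H_t^{-1}\|,$$
and we have
\begin{equation}\label{eq_chi}
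{\sigma\over n-1}\leq\chi(T)\leq C\int\ell\,d\mu,
\end{equation}
with $C$ independent of $T$. The lower bound follows from Proposition \ref{prop_J}. Indeed, $\|H_t^{-1}\|^{n-1}\geq|\det H_t|^{-1}$, and the law of $\|\Theta(B_t)\|$ does not depend on $t$.

\section{Coverings of the transversals}\label{section_cover}

Fix $0<\epsilon\leq1/10$. Choose $t_0$ so that $\E|\gamma_0|<(1+\epsilon)t_0$, and write $t:=Nt_0$. The following proposition is the main step in the proofs of both theorems.

\begin{proposition}\label{prop_cover}
Let $S_N$ be positive numbers such that
$$p:=\liminf_{N\to\infty}\Prob\Big(\sum_{k<N}G(\gamma_k)\leq S_N\Big)>0,$$
and put $r_N:=e^{-S_N-\epsilon t}$. Let $g$ be a gauge with $g(2r)\leq Cg(r)$ such that
\begin{equation}\label{eq_series}
\sum_Ne^{-(2\sigma-1-5\epsilon)t}\,r_N^{-2n}g(r_N)<\infty.
\end{equation}
Then there is a saturated Borel set of positive $\mu$-measure whose Hausdorff measure for the gauge $g$ is zero.
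\end{proposition}
\proof
Choose $m$ so large that
$$\mu\{\ell>m\}<{p\over 10}\qquad\mbox{and}\qquad c_2\,\E\big[|\gamma_0|\,{\bf 1}_{Y_0>m}\big]<{p\epsilon t_0\over 10}\cdot$$
Let $\gamma$ be the concatenation of $\gamma_0,\ldots,\gamma_{N-1}$. We call it {\it good} if
\begin{gather*}
\sum_{k<N} G(\gamma_k)\leq S_N,\qquad \max_{k<N}Y_k\leq{\epsilon t\over2c_2},\qquad \log J(\gamma)\leq-(\sigma-\epsilon)t,\\
|\gamma|_m\leq(1+2\epsilon)t,\qquad \ell(x_0)\leq m,\qquad\ell(x_N)\leq m.
\end{gather*}
The second and third conditions hold with probability tending to 1, by Lemma \ref{lemma_sums} and Proposition \ref{prop_J}. So does the inequality $|\gamma|\leq(1+\epsilon)t$, by the law of large numbers. By Markov's inequality, $|\gamma|_m-|\gamma|\leq\epsilon t$ outside an event of probability $p/10$. Hence $\gamma$ is good with probability at least $p/2$ for $N$ large.

\medskip
\noindent
{\bf Nearby paths.} Let $\gamma$ be good, and let $y'\in\tau_{x_N}$ be within $r_N$ of $x_N$. Apply Lemma \ref{lemma_step} successively to $\gamma_{N-1},\ldots,\gamma_0$. By (a), the point obtained on $\tau_{x_k}$ is within
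$$r_N\exp\sum_{j\geq k}G(\gamma_j)\leq e^{-\epsilon t}$$
of $x_k$. So $\theta\leq e^{-\epsilon t/2}$ at each step, and the construction can be carried to the end. We obtain a path $\gamma'$ ending at $y'$ and starting within $e^{-\epsilon t}$ of $x_0$. By (b) and (c), it satisfies
$$\log J(\gamma')\leq-(\sigma-\epsilon)t+o(1)\qquad\mbox{and}\qquad|\gamma'|\leq(1+2\epsilon+o(1))t.$$

\medskip
\noindent
{\bf Counting the cells.} Cover $\{\ell\leq m\}$ with smaller boxes $U_i'\Subset U_i$, where the $U_i$ are as in Lemma \ref{lemma_volume}. Let $\pi_i:U_i\to\Sigma_i$ be the projections. Let $F_N\subset\Sigma$ be the set of points $\pi_i(x_N)$, where $x_N\in U_i'$ is the end of a good path.

Any point of $\Sigma_i$ within $cr_N$ of $\pi_i(x_N)$ is the projection of a point $y'$ as above. Extend $\gamma'$ at both ends, inside plaques, until it meets $\Sigma$. This changes $|\gamma'|$ and $\log J(\gamma')$ by bounded amounts. For $N$ large, Lemma \ref{lemma_volume} shows that the $cr_N$-neighborhood of $F_N$ has volume at most
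$$Ce^{(1+3\epsilon)t-2(\sigma-\epsilon)t}=Ce^{-(2\sigma-1-5\epsilon)t}.$$
Taking a maximal $r_N$-separated subset, we see that $F_N$ is contained in a union $F_N'$ of at most $Ce^{-(2\sigma-1-5\epsilon)t}r_N^{2-2n}$ balls of radius $r_N$.

\medskip
\noindent
{\bf The limit set.} Since $x_N$ has law $\mu$, the plaques through $F_N'$ have total measure at least $p/2$. Let $F$ be the set of points of $\Sigma$ which belong to infinitely many $F_N'$. There are finitely many flow boxes, so the plaques through $F$ also have measure at least $p/2$.

The set $\D\times F_N'$ is covered by $Ce^{-(2\sigma-1-5\epsilon)t}r_N^{-2n}$ balls of radius $r_N$. By (\ref{eq_series}), $\D\times F$ has zero Hausdorff measure for $g$. The union of the leaves through $F$ is a countable union of images of Borel subsets of $\D\times F$ under bi-Lipschitz maps. It is the required set.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_singular}.}
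Let $T$ be any harmonic current, and fix $A\geq 1$. Among the saturated Borel sets which are null for $g_A$, choose a set $Z_A$ of maximal $\mu$-measure. This is possible because the class is stable under countable unions. We may assume that $Z_A$ contains the leaves which meet the coordinate hyperplanes of the singular charts. Indeed, these hyperplanes are invariant, so these leaves form a set of dimension $2n-2$.

Suppose that $T$ is not carried by $Z_A$, and replace it with its restriction to the complement. We use a theorem of Nguy\^en \cite[Theorem 1.1]{Ng3}: at a linearizable weakly hyperbolic singularity, a harmonic current without mass on the coordinate hyperplanes has Lelong number zero. So (\ref{eq_tail}) holds.

Take $\epsilon=1/10$ and $S_N:=(4A)^{-1}t\log t$. Since $G(\gamma_k)\leq c_2Y_k$, Lemma \ref{lemma_sums} gives $p=1$. Moreover,
$$r_N^{-2n}g_A(r_N)=e^{t/4+o(t)}\qquad\mbox{and}\qquad2\sigma-1-5\epsilon>1/2.$$
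Thus (\ref{eq_series}) holds, and Proposition \ref{prop_cover} contradicts the maximality of $Z_A$. So the original current is carried by the intersection of the sets $Z_A$, $A=1,2,\ldots$ This set has Lebesgue measure zero because $g_A(r)\geq r^{2n}$.
\hfill$\square$

\section{Mass near the singular points}\label{section_mass}

To pass from the gauges $g_A$ to a power of $r$, we need the following estimate. On surfaces, the finiteness of the integral is due to Nguy\^en \cite{Ng1}.

\begin{proposition}\label{prop_integrable}
For almost every foliation of degree $d$, there is a constant $C$ such that $\int\ell\,d\mu\leq C$ for all harmonic currents, normalized so that $\mu$ has mass $1$.
\end{proposition}

We assume from now on that the singularities are linearizable and hyperbolic. The {\it separatrices} at $e\in E$ are the $n$ axes of the linearizing chart.

\begin{definition}\rm
A separatrix $S$ at $e$ is {\it Diophantine} if there is $\alpha\geq2$ with the following property. For every disc $S'\subset S$ centered at $e$ and every large $N$, there is a section $P$ of $\Oc(3N)$ with $\max_{\P^n}\|P\|=1$ such that $P|_S$ vanishes at $e$ to order at least $N^2$ and $\max_{S'}\|P\|\geq e^{-N^\alpha}$.
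\end{definition}

This notion is invariant under the automorphisms of $\P^n$, since they change $\|P\|$ by factors at most $C^N$.

\begin{lemma}\label{lemma_dioph}
For almost every foliation of degree $d$, all separatrices are Diophantine.
\end{lemma}
\proof
In an affine chart, the sections $\Theta$ form a vector space of polynomial vector fields, which contains all fields of degree at most $d$. Put $v:=(1,1/2,0,\ldots,0)$. Let $\Vc$ be the set of fields $X$ in this space such that $X(0)=0$, $DX(0)v=v$ and no eigenvalue of $DX(0)$ is an integer larger than 1. It is the complement of a locally finite union of hypersurfaces in an affine space, so it is connected.

For $X\in\Vc$, the Briot--Bouquet theorem gives a unique germ $\beta(x)=xv+O(x^2)$ such that $x\beta'(x)=X(\beta(x))$. It is holomorphic in $(x,X)$ and parametrizes the separatrix tangent to $v$. Consider the $q:=(N+1)^2$ polynomials
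$$f_{ij}:=z_1^i(1+z_1+z_1z_2)^j,\qquad0\leq i,j\leq N,$$
whose degrees are at most $3N$. Let $\delta_N(X)$ be the determinant of the $q\times q$ matrix formed by the coefficients of $1,x,\ldots,x^{q-1}$ in the functions $f_{ij}\circ\beta$. Locally uniformly in $X$, the entries are at most $C^q$. So all minors are at most $e^{N^5}$ for $N$ large.

Now take
$$X_0:=z_1{\partial\over\partial z_1}+(z_1-z_2+z_1z_2){\partial\over\partial z_2}-\sum_{j\geq3}z_j{\partial\over\partial z_j}\in\Vc.$$
For this field $\beta(x)=\big(x,(e^x-1)/x-1,0,\ldots,0\big)$, and $f_{ij}\circ\beta=x^ie^{jx}$. These functions form a basis of solutions of a linear equation of order $q$ with constant coefficients. So their Wronskian at 0 is a non-zero integer, and for $N$ large
$$|\delta_N(X_0)|\geq\prod_{k<q}{1\over k!}\geq e^{-N^5}.$$

The plurisubharmonic functions $N^{-5}\log|\delta_N|$ are therefore bounded in $L^1_{\rm loc}(\Vc)$ for large $N$. It follows that the series $\sum N^{-7}\big|\log|\delta_N|\big|$ converges almost everywhere. Hence, for almost every $X$, we have $|\delta_N(X)|\geq e^{-N^7}$ for $N$ large.

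By Cramer's rule, some combination $P$ of the $f_{ij}$, with coefficients at most $e^{N^5+N^7}$, satisfies $P\circ\beta=x^{q-1}+O(x^q)$. After normalizing $P$, this leading coefficient is at least $e^{-N^8}$. By Cauchy's inequality, the separatrix is Diophantine with $\alpha=9$.

Finally, consider the triples formed by a foliation, a hyperbolic singular point and an eigendirection at this point. They form a manifold which is a finite-to-one local cover of an open set in the space of foliations. This manifold fibers equivariantly over the manifold of tangent directions of $\P^n$, and the fiber is an open subset of $\Vc$. Fubini's theorem completes the proof.
\endproof

Fix $e\in E$. After a homothety, the linearizing coordinates are defined on $100\,\D^n$. On $\overline\D^n$, put $\ell_j:=1-\log|z_j|$. Let $a\leq b$ be the two smallest of these $n$ numbers. We have $a\simeq\ell$, while $b$ is large only near the separatrices. Consider the shell
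$$K:=\big\{1/2\leq\max_j|z_j|\leq1\big\}.$$

\begin{lemma}\label{lemma_tube}
If the separatrices at $e$ are Diophantine, then $\int_K\log b\;d\mu\leq C$, with $C$ independent of $T$. In particular, $\mu$ has no mass on the separatrices.
\end{lemma}
\proof
It is enough to prove that $\mu\big(K\cap\{b\geq N^{\alpha+1}\}\big)\leq C/N$ for $N$ large. We treat the part of this set which lies near the first axis, and we assume $\lambda_1=1$.

Let $P$ be given by the definition, for the disc $|z_1|\leq2$ of this axis. Let $M\geq e^{-N^\alpha}$ be the maximum of $\|P\|$ on this disc. By the Schwarz lemma, $\|P\|\leq C^N2^{-N^2}M$ on the disc $|z_1|\leq1$.

Choose a smooth convex function $\rho$ with $0\leq\rho'\leq1$, such that $\rho=0$ on the negative half-line and $\rho(x)\geq x-1$. Define
$$w:=\rho\big(\log\|P\|-\log M+N^2/2\big).$$
This function is smooth and non-negative on $\P^n$. The form $dd^cw+3N\omega$ is positive. Since $T$ is $dd^c$-closed and $\eta$ is bounded, we have
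\begin{equation}\label{eq_mass}
\int T\wedge(dd^cw+3N\omega)=3N\int T\wedge\omega\leq CN.
\end{equation}

Consider the plaques
$$\zeta\mapsto\big(e^\zeta,y_2e^{\lambda_2\zeta},\ldots,y_ne^{\lambda_n\zeta}\big),\qquad|\zeta|<9/2,\quad\|y\|\leq Ce^{-N^{\alpha+1}}.$$
Their parts $|\zeta|\leq4$ cover the set under study, and each point has a bounded number of preimages $(\zeta,y)$. On these plaques, $\|P\|$ differs from its value at $y=0$ by at most $C^Ne^{-N^{\alpha+1}}$. So for $N$ large, on each plaque, $w$ vanishes where ${\rm Re}\,\zeta\leq0$, and $w\geq N^2/3$ at some point with $|\zeta|\leq7/2$.

The function $w+CN|\zeta|^2$ is subharmonic and non-negative. By Harnack's inequality, its least harmonic majorant on $|\zeta|<4$ is at least $cN^2$ at $\zeta=-2$. Near this point, the function and its Laplacian are $O(N)$. The Riesz formula then shows that $dd^cw+3N\omega$ has mass at least $cN^2$ on $|\zeta|\leq4$.

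By Harnack's inequality again, the density of $T$ on each plaque is comparable to a constant on $|\zeta|\leq4$. Integrating over $y$, we see that the left side of (\ref{eq_mass}) is at least $cN^2$ times the measure to be estimated. The lemma follows.
\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_integrable}.}
By Lemma \ref{lemma_dioph}, we can assume that all separatrices are Diophantine. For $x,y\geq1$, put
$$f(x,y):=(x+y)\log(x+y)-x\log x-y\log y.$$
This function is symmetric and increasing in each variable. For $x\leq y$, we have
$$x\log2\leq f(x,y)\leq x+x\log(1+y/x),$$
and its partial derivatives are at most $\log(1+y/x)$.

Let $\zeta$ be the time of the linear vector field and $\Delta_\zeta$ the Euclidean Laplacian in $\zeta$. The $\ell_j$ are affine functions of $\zeta$, and a direct computation gives
$$\Delta_\zeta f(\ell_i,\ell_j)=-{|\ell_j\lambda_i-\ell_i\lambda_j|^2\over\ell_i\ell_j(\ell_i+\ell_j)}\leq-{c\over\min(\ell_i,\ell_j)}\qquad\mbox{for } i\not=j.$$
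The inequality holds because $\lambda_i/\lambda_j$ is not real.

Define $\Phi:=f(a,b)=\min_{i\not=j}f(\ell_i,\ell_j)$. It is finite outside the separatrices. For $R>0$, the function $\Phi_R:=\min(\Phi,R)$ is continuous and equal to $R$ near $e$. It is superharmonic on the leaves, and $\Delta_\zeta\Phi_R\leq-c/a$ on $\{\Phi<R\}$ in the sense of measures. On $K$, both $\Phi_R$ and its gradient along the leaves are at most $C(1+\log b)$, uniformly in $R$.

Let $\psi\geq0$ be a smooth function supported in $\D^n$ and equal to 1 on ${1\over2}\D^n$. The function $\psi(\Phi_R-R)$ has compact support outside $E$. Using a partition of unity and integrating by parts on the plaques, we get $\int T\wedge dd^c\big(\psi(\Phi_R-R)\big)=0$. We also have $\int T\wedge dd^c\psi=0$. Therefore $\int T\wedge dd^c(\psi\Phi_R)=0$.

The terms of this identity which contain derivatives of $\psi$ are supported in $K$. We deduce that
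$$\int_{{1\over2}\D^n\cap\{\Phi<R\}}{1\over a}\,T\wedge i\,d\zeta\wedge d\overline\zeta\leq C\int_K(1+\log b)\,d\mu.$$
By Lemma \ref{lemma_tube}, the right side is bounded independently of $R$ and $T$. By Proposition \ref{prop_eta}, the measure on the left is comparable to $\ell\,d\mu$. Since $\mu$ has no mass on the separatrices, it suffices to let $R$ tend to infinity and to sum over $e\in E$.
\hfill$\square$

\section{Dimension of harmonic currents: end of the proof}

Let $\Fc$ satisfy Proposition \ref{prop_integrable}. Then (\ref{eq_tail}) holds for every harmonic current. By (\ref{eq_chi}), the supremum $\chi_0$ of the numbers $\chi(T)$ is finite, and the first assertion of Theorem \ref{th_dimension} follows.

\begin{lemma}\label{lemma_end}
Let $T$ be a harmonic current and let $\vartheta>2n-(2\sigma-1)/\chi(T)$. Then some saturated Borel set of positive $\mu$-measure has zero $\vartheta$-dimensional Hausdorff measure.
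\end{lemma}
\proof
Write $\chi:=\chi(T)$. Choose $\epsilon$ so small that
$$(2n-\vartheta)(\chi+3\epsilon)<2\sigma-1-5\epsilon.$$
For $t_0$ large, we have $\E|\gamma_0|<(1+\epsilon)t_0$ and $\E\,G(\gamma_0)\leq(\chi+\epsilon)t_0$. Put $S_N:=(\chi+2\epsilon)t$. Since $G\geq0$, Markov's inequality gives $p\geq\epsilon/(\chi+2\epsilon)$.

We have $r_N=e^{-(\chi+3\epsilon)t}$. So for $g(r)=r^\vartheta$, the series (\ref{eq_series}) is geometric and converges. Proposition \ref{prop_cover} gives the result.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_dimension}.}
If $T$ is extremal, a saturated Borel set of positive measure has full measure. Apply Lemma \ref{lemma_end} to a sequence of numbers $\vartheta$ decreasing to $2n-(2\sigma-1)/\chi(T)$. The intersection of the corresponding sets carries $T$ and has the required dimension.

For a general $T$, fix $\vartheta>2n-(2\sigma-1)/\chi_0$. Among the saturated Borel sets of zero $\vartheta$-dimensional measure, choose one of maximal $\mu$-measure. It carries $T$. Otherwise, Lemma \ref{lemma_end}, applied to the restriction of $T$ to the complement, would contradict the maximality. We conclude by taking an intersection as before.
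\hfill$\square$

\end{document}
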